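\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{THEOREM}
\newtheorem{lem}{LEMMA}[section]
\newtheorem{pro}[lem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{rem}[lem]{REMARK}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Blow-up bounds for super-conformal semilinear wave equations by a direct multiplier method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper bounds of Hamza and Zaag for blow-up solutions of the semilinear wave equation with a super-conformal, Sobolev subcritical power. We work in the original variables and need no blow-up criterion, averaging technique or covering argument. At a non-characteristic point, one multiplier, supported in a cone wider than the light cone, shows that the energy density is integrable up to the vertex. It also gives a power rate of decay, where only logarithmic rates were known. Lower order perturbations are included. At characteristic points, we assume that the perturbation involving derivatives is bounded.
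\end{abstract}

\section{Introduction}

We consider blow-up solutions of
\begin{equation}\label{gen}
\left\{
\begin{array}{l}
\partial_t^2u=\Delta u+|u|^{p-1}u+f(u)+g(x,t,\nabla u,\partial_tu),\\[1mm]
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1_{loc}(\R^N)\times L^2_{loc}(\R^N),
\end{array}
\right.
\end{equation}
where $N\ge2$ and
\[
p_c=1+\frac4{N-1}<p<p_S=1+\frac4{N-2}\qquad(p_S=\infty\text{ if }N=2).
\]
The functions $f$ and $g$ are $C^1$ and satisfy, for some $M>0$ and $q<p$,
\[
(H_f)\quad |f(u)|\le M(1+|u|^q),\qquad\qquad (H_g)\quad |g(x,t,\xi,\sigma)|\le M(1+|\xi|+|\sigma|).
\]
The basic examples are the pure power equation ($f=g=0$) and the Klein--Gordon equation ($f(u)=-u$, $g=0$). We write
\[
G(u)=\frac{|u|^{p+1}}{p+1}+\int_0^uf(\sigma)\dd\sigma .
\]

A blow-up solution lives on a maximal influence domain $D_u=\{(x,t):0\le t<T(x)\}$, where $T$ is $1$-Lipschitz (see Alinhac \cite{Al}). Locally in $D_u$, the pair $(u,\partial_tu)$ is continuous in time with values in $H^1\times L^2$. A point $x_0$ is \emph{non-characteristic} if, for some $\delta_0\in(0,1)$,
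\begin{equation}\label{nonchar}
\{(x,t)\ne(x_0,T(x_0)):\ 0\le t\le T(x_0)-\delta_0|x-x_0|\}\subset D_u .
\end{equation}

For $p\le p_c$, Merle and Zaag \cite{MZ03,MZ05a,MZ05b} showed that the pure power equation blows up at the rate of the ODE $u''=u^p$ at such points. They used similarity variables and the Lyapunov functional of Antonini and Merle \cite{AM}. Hamza and Zaag \cite{HZ12a,HZ12b} extended this to perturbed equations.

For $p>p_c$, the first upper bounds are due to Killip, Stovall and Vi\c san \cite{KSV}. Hamza and Zaag \cite{HZ13} then proved that some of the quantities bounded in \cite{KSV} tend to zero. Their proof combines a Lyapunov functional in similarity variables, a blow-up criterion, and the averaging and covering techniques of \cite{MZ05b}. In \cite{HZ24}, an induction on a family of such functionals gives decay like any negative power of $|\log(T(x_0)-t)|$ at non-characteristic points. The ODE rate is still open in this range. Kaabi \cite{Ka} obtains it under a hypothesis of approximation by explicit profiles.

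Our purpose is to give a short proof of the main theorem of \cite{HZ13}, in the following form.

\begin{theo}[\textbf{Bounds near the blow-up graph}]\label{main}
Let $u$ be a blow-up solution of \eqref{gen}, let $x_0\in\R^N$ and $T_0=T(x_0)$.

\smallskip\noindent
(a) If $x_0$ is non-characteristic, or if $x_0$ is arbitrary and $g$ is bounded, then
\begin{equation}\label{mass}
(T_0-t)^{-\frac{(p-1)N}{p+3}}\int_{B(x_0,T_0-t)}u^2(x,t)\dd x\to0\quad\text{as }t\to T_0,
\end{equation}
and, for all $t\in(0,T_0]$,
\begin{equation}\label{half}
\int_{T_0-t}^{T_0-\frac t2}\int_{B(x_0,\frac{T_0-\tau}2)}\big(|\partial_tu|^2+|\nabla u|^2\big)\dd x\dd\tau\le K .
\end{equation}
The left-hand side of \eqref{half} tends to $0$ as $t\to0$.

\smallskip\noindent
(b) If $x_0$ is non-characteristic, there is $\gamma>0$ such that, for all $t\in(0,T_0]$,
\begin{equation}\label{full}
\int_{T_0-t}^{T_0}\int_{B(x_0,T_0-\tau)}\big(|\partial_tu|^2+|\nabla u|^2+|u|^{p+1}\big)\dd x\dd\tau\le Kt^\gamma .
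\end{equation}
Moreover, with $y=\frac{x-x_0}{T_0-t}$, we have as $t\to T_0$,
\begin{equation}\label{ener}
\frac{T_0-t}2\int_{B(x_0,T_0-t)}\Big(|\nabla u|^2-(y\cdot\nabla u)^2+(\partial_tu-y\cdot\nabla u)^2-2G(u)\Big)\dd x\to0 .
\end{equation}
\end{theo}

\begin{rem}\label{rem}
i) When $g=0$, in particular for the pure power and Klein--Gordon equations, (a) holds at every point. Estimate \eqref{full} contains the statement of \cite{HZ13} that the integral of $|\partial_tu|^2+|\nabla u|^2$ over $T_0-t<\tau<T_0-t/2$ tends to zero. It also replaces the logarithmic rate of \cite{HZ24} for that integral by a power.

ii) One case of the statement in \cite{HZ13} is \emph{not} proved here: part (a) at a characteristic point when $g$ is unbounded. We know of no proof of this case. The proof in \cite{HZ13} is written for $f=g=0$, and refers for perturbations to \cite{HZ12a,HZ12b}, whose blow-up rates concern non-characteristic points. The obstacle is that $g$ may involve the derivative transversal to the light cone, which we control at a characteristic point only with a degenerate weight.

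iii) The limit \eqref{ener} corrects the last display of \cite[Theorem 1]{HZ13}. What is proved there is that the Lyapunov functional $F$ tends to zero, and that display is presented as the main part of $F$ in the original variables. This main part is the left-hand side of \eqref{ener}. The printed display has $|\partial_tu|^2$ in place of $(\partial_tu-y\cdot\nabla u)^2$ and $\frac1{p+1}|u|^{p+1}$ in place of $2G(u)$, which we take to be slips in the change of variables. We prove both \eqref{ener} and $F\to0$. For the expression as printed, \eqref{full} shows that the mean of its absolute value over $[t,\frac{t+T_0}2]$ is $O((T_0-t)^\gamma)$. We do not claim that it converges pointwise.

iv) If $g$ is bounded, $K$ and $\gamma$ depend only on the equation, on $T_0$, on $\delta_0$ when it is used, and on the norm of $(u_0,u_1)$ on the base of the cone. Otherwise, $K$ also depends on $u$ up to a fixed time before $T_0$.
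\end{rem}

To describe the method, we move the blow-up point to the origin and reverse time:
\[
v(x,t)=u(x_0+x,T_0-t),\qquad B_t=B(0,t),\qquad y=\frac xt,\qquad |\partial v|^2=v_t^2+|\nabla v|^2 .
\]
Then
\begin{equation}\label{eqv}
v_{tt}-\Delta v=G'(v)+h,\qquad |h|\le C(1+|\partial v|),
\end{equation}
and $h$ is bounded if $g$ is. The theorem follows quickly from the convergence of two integrals.

\begin{pro}[\textbf{Integrability up to the vertex}]\label{pro}\ \\
(a) If $x_0$ is non-characteristic or $g$ is bounded, then
\begin{equation}\label{A}
\int_0^{T_0}\!\!\int_{B_t}\Big((v_t+y\cdot\nabla v)^2+(1-|y|)^2|\partial v|^2+|v|^{p+1}\Big)\dd x\dd t\le K .
\end{equation}
(b) If $x_0$ is non-characteristic, there is $\gamma>0$ such that, for all $t\in(0,T_0]$,
\begin{equation}\label{B}
\int_0^t\!\int_{B_s}\big(|\partial v|^2+|v|^{p+1}\big)\dd x\dd s\le Kt^\gamma .
\end{equation}
\end{pro}

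The proofs in \cite{KSV,HZ13} rest on the scaling field $S=t\partial_t+x\cdot\nabla$. In the corresponding identity, the derivative terms cancel inside the light cone, and they have to be recovered afterwards. For (b), we use instead
\[
Y=t\partial_t+\delta_0^2\,x\cdot\nabla ,
\]
for which the derivative terms form a positive definite quadratic form. Since $Y$ is Lorentz-normal to the spacelike cone $\delta_0|x|=t$, it can be cut off there with a favourable sign. The resulting single identity gives (b), and it absorbs $f$ and $g$ directly. For (a), we add one weighted energy to the usual dilation functional.

We have not found this use of $Y$ in the literature. The other ingredients are known. The dilation identity is classical (see \cite{SS,KSV}), and the use of its term $|v|^{p+1}$ as a dissipation is the key point of \cite{HZ13}. The passage through $\int|v|^{(p+3)/2}$ also follows \cite{HZ13}, and moving the vertex is the idea behind the blow-up criterion of \cite{AM}. Adding a multiple of $v$ to the multiplier to make the potential term positive goes back to Levine \cite{Le}. Absorbing $v^2$ with a high power of a cut-off is the test function method \cite{MP}, and the power rate comes from a form of Widman's hole-filling argument \cite{Wi}. For other multiplier estimates near a blow-up point, in the subconformal range, see Alexakis and Shao \cite{AS}.

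Section 2 contains the proof of Proposition \ref{pro}, and Section 3 that of Theorem \ref{main}. Apart from the local Cauchy theory, we use no earlier result.

\section{A multiplier identity and integrability up to the vertex}

We state the identity in subsection 2.1. We apply it in a wide cone in subsection 2.2, and in the light cone in subsection 2.3. Throughout, $0<t\le T_0$ and
\[
\Lambda=v_t^2-|\nabla v|^2,\qquad \ell=\tfrac12\Lambda+G(v),\qquad e=\tfrac12|\partial v|^2-G(v),
\]
\[
b=\frac{N-1}2,\qquad \mu=\frac b{N+1},\qquad \eta=b-\frac2{p-1},\qquad k=\frac{2(p+1)}{p-1}.
\]
The condition $p>p_c$ is equivalent to $\mu>\frac1{p+1}$. With $(H_f)$, it gives
\begin{equation}\label{W}
W:=\mu vG'(v)-G(v)\ge c|v|^{p+1}-C,\qquad |G(v)|+|vG'(v)|\le C(1+|v|^{p+1}).
\end{equation}
It is also equivalent to $\eta>0$. Since $\int_{B_t}t^{-k}\dd x=Ct^{2\eta-1}$, this means that $t^{-k}$ is integrable on cones. This function appears through Young's inequality: for $\theta\ge0$ and $\kappa>0$,
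\begin{equation}\label{young}
t^{-2}\theta^{\frac2{p+1}}v^2\le\kappa\,\theta|v|^{p+1}+C_\kappa t^{-k}.
\end{equation}
Additive constants will be included in $Ct^{-k}$.

\subsection{The identity}

For a smooth vector field $X=\psi\,\partial_t+\phi\cdot\nabla$, put $\dv X=\psi_t+\nabla\cdot\phi$. Let $X_t$ and $X_j$ be the fields obtained by differentiating the coefficients of $X$ in $t$ and in $x_j$. We write $\Box=\partial_t^2-\Delta$.

\begin{lem}\label{lemid}
Let $a$ be a smooth function and $Z=Xv+av$. Then
\begin{equation}\label{id}
\begin{split}
&\partial_t\Big(Zv_t-\psi\ell-\tfrac12a_tv^2\Big)-\nabla\cdot\Big(Z\nabla v+\ell\phi-\tfrac12v^2\nabla a\Big)\\
&\qquad=v_tX_tv-\sum_j\partial_jv\,X_jv-\ell\dv X+a\big(\Lambda+vG'(v)\big)-\tfrac12v^2\,\Box a+hZ .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqv}, $\partial_t(Zv_t)-\nabla\cdot(Z\nabla v)=Z_tv_t-\nabla Z\cdot\nabla v+Z(G'(v)+h)$. Expanding $Z$, the right-hand side becomes
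\[
v_tX_tv-\sum_j\partial_jv\,X_jv+X\ell+a\big(\Lambda+vG'(v)\big)+v(a_tv_t-\nabla a\cdot\nabla v)+hZ .
\]
It remains to use $X\ell=\partial_t(\psi\ell)+\nabla\cdot(\ell\phi)-\ell\dv X$ and
\[
2v(a_tv_t-\nabla a\cdot\nabla v)=\partial_t(a_tv^2)-\nabla\cdot(v^2\nabla a)-v^2\,\Box a.\qedhere
\]
\end{proof}

Identity \eqref{id} is a combination, with smooth coefficients, of the local balance laws for the energy, the momentum and $vv_t$. As in \cite{KSV,HZ13}, we use these laws for finite-energy solutions, where they hold in the sense of distributions by the usual approximation. All terms are locally integrable because $p<p_S$.

To start the integration at $t=0$, we move the vertex. For $\e>0$, the function
\[
v^\e(x,t)=v(x,t+\e)
\]
satisfies \eqref{eqv} with the same constants. Since $T$ is $1$-Lipschitz, $v^\e$ has finite energy near the compact cone $\{|x|\le t\le T_0-\e\}$, \emph{vertex included}. Under \eqref{nonchar}, the same holds for $\{\delta_0|x|\le t\le T_0-\e\}$. The constants below are the same for $v$ and for all $v^\e$.

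\subsection{Non-characteristic points}

Assume \eqref{nonchar}. Write $\delta=\delta_0$, $z=\delta|x|/t$ and $v_r=\frac x{|x|}\cdot\nabla v$. We take
\[
X=\chi(z)\,Y,\qquad Y=t\partial_t+\delta^2x\cdot\nabla,\qquad a=\mu\dv X,
\]
where $\chi$ is a smooth nonincreasing cut-off, chosen below. We have $Yv=t(v_t+\delta zv_r)$ and
\[
\chi_tv_t-\nabla\chi\cdot\nabla v=\frac{|\chi'|}t(zv_t+\delta v_r),\qquad \dv X=(1+N\delta^2)\chi+(1-\delta^2)z|\chi'| .
\]
Since $\frac12-\mu=\frac1{N+1}$, the right-hand side of \eqref{id} equals
\begin{equation}\label{bulk}
\frac{1-\delta^2}{N+1}\,\chi\,\big(Nv_t^2+|\nabla v|^2\big)+|\chi'|\,Q_z+W\dv X-\tfrac12v^2\,\Box a+hZ,
\end{equation}
where
\[
Q_z=(v_t+\delta zv_r)(zv_t+\delta v_r)-\frac{(1-\delta^2)z}{N+1}\,\Lambda .
\]
At $z=1$, this quadratic form in $(v_t,\nabla v)$ is positive definite, because $\delta<1$ and
\[
(N+1)Q_1=N(v_t+\delta v_r)^2+(\delta v_t+v_r)^2+(1-\delta^2)\big(|\nabla v|^2-v_r^2\big).
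\]
By continuity, there is $z_0\in(\delta,1)$ such that $Q_z\ge0$ for $z_0\le z\le1$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,z_0]$ and $\zeta=0$ on $[1,\infty)$. We choose
\[
\chi=\zeta^m,\qquad m\text{ an integer with }m\ge\frac{3(p+1)}{p-1}.
\]
Then $\chi=1$ on the light cone, $|\chi'|Q_z\ge0$, and $\chi\le\dv X\le C$. Since $a$ is a function of $z$ which is constant for $z\le z_0$, we also have
\begin{equation}\label{cut}
|a|\le C\zeta^{m-1},\qquad t|a_t|+t^2|\Box a|\le C\zeta^{m-3},\qquad \zeta^{m-3}\le\chi^{\frac2{p+1}} .
\end{equation}
Set
\[
\mathcal E(t)=\int\Big(Zv_t-t\chi\ell-\tfrac12a_tv^2\Big)\dd x,\qquad \mathcal D(t)=\int\chi\,\big(|\partial v|^2+|v|^{p+1}\big)\dd x .
\]

\begin{lem}\label{lemwide}
There is $t_1\in(0,T_0]$, equal to $T_0$ if $g$ is bounded, such that for $t\le t_1$,
\begin{equation}\label{ineq}
\mathcal E'(t)\ge c\,\mathcal D(t)-Ct^{2\eta-1},\qquad |\mathcal E(t)|\le Ct\,\mathcal D(t)+Ct^{2\eta}.
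\end{equation}
\end{lem}

\begin{proof}
All the integrands are supported in $\{z\le1\}$, so $\mathcal E'(t)$ is the integral of \eqref{bulk}. By \eqref{W}, the first three terms of \eqref{bulk} add up to at least $c\chi(|\partial v|^2+|v|^{p+1})-C$. Next, $|Z|\le C(t\chi|\partial v|+\zeta^{m-1}|v|)$, so \eqref{cut} gives
\[
\tfrac12v^2|\Box a|+|hZ|\le\kappa\chi|\partial v|^2+C_\kappa t^2\chi h^2+Ct^{-2}\chi^{\frac2{p+1}}v^2 .
\]
Fix $\kappa=c/4$. By \eqref{eqv}, $C_\kappa t^2h^2\le\kappa|\partial v|^2+C$ when $t$ is small, and for all $t$ if $g$ is bounded. The last term is absorbed by \eqref{young} with $\theta=\chi$. Thus \eqref{bulk} is at least $\frac c2\chi(|\partial v|^2+|v|^{p+1})-Ct^{-k}$, which gives the first inequality.

Similarly, the integrand of $\mathcal E$ is bounded in absolute value by
\[
Ct\Big(\chi|\partial v|^2+\chi|G(v)|+t^{-2}\chi^{\frac2{p+1}}v^2\Big).
\]
The second inequality now follows from \eqref{W} and \eqref{young}.
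\end{proof}

\begin{proof}[Proof of Proposition \ref{pro}(b)]
Apply the lemma to $v^\e$. For this function, $\mathcal D$ is bounded near $t=0$, hence $\mathcal E(t)\to0$ as $t\to0$. Integrating the first inequality in \eqref{ineq} and using the second, we get
\begin{equation}\label{hole}
\Phi(t):=\int_0^t\mathcal D(s)\dd s\le C_1\big(t\,\mathcal D(t)+t^{2\eta}\big).
\end{equation}
Let $\e\to0$. By Fatou's lemma on the left and continuity on the right, \eqref{hole} holds for $v$ on $(0,t_1]$. In particular, $\Phi$ is finite.

Take $\gamma=\min(1/C_1,\eta)$. Then \eqref{hole} gives $(t^{-\gamma}\Phi)'\ge-t^{2\eta-\gamma-1}$, so that
\[
t^{-\gamma}\Phi(t)\le t_1^{-\gamma}\Phi(t_1)+C\qquad\text{for }t\le t_1 .
\]
Since $\chi=1$ on the light cone and $\mathcal D$ is continuous on $[t_1,T_0]$, this proves \eqref{B}.
\end{proof}

\subsection{Arbitrary points}

For a constant $a\in[0,b]$, define
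\[
L_a(t)=\int_{B_t}\big(te+v_t\,x\cdot\nabla v+avv_t\big)\dd x+\frac a2\int_{\partial B_t}v^2\dd\sigma .
\]
For $f=g=0$, $L_b$ is the functional $F$ of \cite{HZ13} written in the original variables. Since $\int_{\partial B_t}v^2\dd\sigma=\int_{B_t}(Nv^2/t+2v\,y\cdot\nabla v)\dd x$, estimates \eqref{W} and \eqref{young} give
\begin{equation}\label{Lbound}
|L_a(t)|\le Ct\int_{B_t}\big(|\partial v|^2+|v|^{p+1}\big)\dd x+Ct^{2\eta}.
\end{equation}

\begin{lem}\label{lemdil}
If $v$ has finite energy near $\{|x|\le t,\ s_1\le t\le s_2\}$, where $0<s_1<s_2$, then
\begin{equation}\label{dil}
L_a(s_2)-L_a(s_1)\ge\int_{s_1}^{s_2}\!\!\int_{B_t}\Big((a-b)\Lambda+avG'(v)-(N+1)G(v)+h(Sv+av)\Big)\dd x\dd t .
\end{equation}
\end{lem}

\begin{proof}
Take $X=S$ in \eqref{id}. The right-hand side is then the integrand of \eqref{dil}. The lateral flux through $\partial B_t$ is $Z(v_t+v_r)=(Sv+av)Sv/t$. Moreover,
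\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\int_{\partial B_t}v^2\dd\sigma=\frac1t\int_{\partial B_t}v\,(Sv+bv)\dd\sigma .
\]
The total boundary contribution to $L_a'$ is therefore
\[
\frac1t\int_{\partial B_t}\Big((Sv+av)^2+a(b-a)v^2\Big)\dd\sigma\ge0 .
\]
For a finite-energy solution, Fubini's theorem justifies this computation for almost every time translate of the cone. Both sides of \eqref{dil} are continuous under translation, so \eqref{dil} holds for the given cone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro}(a)]
At a non-characteristic point, \eqref{A} follows from \eqref{B}. Assume then that $g$ is bounded. We work with $v^\e$ and drop the superscript.

Apply \eqref{id} with $X=\psi\partial_t$, $\psi=t(1-|y|^2)$ and $a=0$. Here $\psi_t=1+|y|^2$ and $\nabla\psi=-2y$. There is no flux, since $\psi=0$ on $\partial B_t$. Hence
\begin{equation}\label{weighted}
\frac{\mathrm d}{\mathrm dt}\int_{B_t}\psi e\dd x=\int_{B_t}\Big(R-(1+|y|^2)G(v)+h\psi v_t\Big)\dd x,
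\end{equation}
where $R=\frac12(1+|y|^2)|\partial v|^2+2v_t\,y\cdot\nabla v$. Using $|y\cdot\nabla v|\le|y||\nabla v|$, we see that
\begin{equation}\label{R}
2R\ge(v_t+y\cdot\nabla v)^2+|\nabla v+v_ty|^2,\qquad 2R\ge(1-|y|)^2|\partial v|^2 .
\end{equation}
In particular, $|Sv|+\psi|v_t|\le C\sqrt R$.

Let $\mathcal L=\lambda L_b+\int_{B_t}\psi e\dd x$. By \eqref{dil} and \eqref{weighted}, the increment of $\mathcal L$ over a time interval is at least the space-time integral of
\[
R+\lambda(N+1)W-(1+|y|^2)G(v)+h\big(\lambda Sv+\lambda bv+\psi v_t\big).
\]
By \eqref{W}, we may fix $\lambda$ so large that the two middle terms add up to at least $2|v|^{p+1}-C$. Since $h$ is bounded, the last term is at most $C(\sqrt R+|v|)\le\frac12R+|v|^{p+1}+C$ in absolute value.

The functional $\mathcal L$ also satisfies \eqref{Lbound}, so $\mathcal L(t)\to0$ as $t\to0$. Therefore
\[
\int_0^{T_0-\e}\!\!\int_{B_t}\Big(\tfrac12R+|v|^{p+1}\Big)\dd x\dd t\le\mathcal L(T_0-\e)+C .
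\]
By \eqref{Lbound} again, the right-hand side is bounded in terms of the norm of $(u_0,u_1)$ in $H^1\times L^2(B(x_0,T_0))$, uniformly in small $\e$. Letting $\e\to0$, we obtain \eqref{A} from \eqref{R} and Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent{\it Proof of \eqref{half} and \eqref{full}.}
Since $1-|y|\ge\frac12$ on $B_{t/2}$, the left-hand side of \eqref{half} is at most four times the part of the convergent integral \eqref{A} that lies over $(0,t)$. It is thus bounded, and it tends to $0$ with $t$. Estimate \eqref{full} is \eqref{B}.

\medskip
\noindent{\it Proof of \eqref{mass}.}
By \eqref{A}, the function
\[
\omega(t)=\int_{B_t}\Big((v_t+y\cdot\nabla v)^2+|v|^{p+1}+t^{-k}\Big)\dd x
\]
is integrable on $(0,T_0)$. For $\theta\in(0,1)$, put
\[
J_\theta(t)=\int_{B_{\theta t}}|v|^{\frac{p+3}2}\dd x=t^N\int_{|y|<\theta}|v(ty,t)|^{\frac{p+3}2}\dd y .
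\]
This function is locally absolutely continuous, with
\[
J_\theta'=\frac NtJ_\theta+\frac{p+3}2\int_{B_{\theta t}}|v|^{\frac{p-1}2}v\,(v_t+y\cdot\nabla v)\dd x .
\]
Young's inequality gives $t^{-1}|v|^{\frac{p+3}2}\le|v|^{p+1}+t^{-k}$. With the Cauchy--Schwarz inequality, we get $J_\theta/t+|J_\theta'|\le C\omega$, where $C$ does not depend on $\theta$.

As $J_\theta/t$ is integrable, $\liminf_{t\to0}J_\theta(t)=0$, and so $J_\theta(t)\le C\int_0^t\omega$. Letting $\theta\to1$ and using H\"older's inequality, we conclude that
\[
t^{-\frac{(p-1)N}{p+3}}\int_{B_t}v^2\dd x\le C\Big(\int_{B_t}|v|^{\frac{p+3}2}\dd x\Big)^{\frac4{p+3}}\le C\Big(\int_0^t\omega(s)\dd s\Big)^{\frac4{p+3}}\to0 .
\]

\medskip
\noindent{\it Proof of \eqref{ener}.}
Let $x_0$ be non-characteristic and $a\in[0,b]$. Lemma \ref{lemdil} now applies to $v$ itself. The integrand of \eqref{dil} is bounded in absolute value by $C(1+|\partial v|^2+|v|^{p+1})$, so
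\[
t\mapsto L_a(t)+C\int_0^t\!\int_{B_s}\big(1+|\partial v|^2+|v|^{p+1}\big)\dd x\dd s
\]
is nondecreasing. The integral is finite by \eqref{B}. Hence $L_a(t)$ has a limit in $[-\infty,\infty)$ as $t\to0$. By \eqref{Lbound} and \eqref{B}, $L_a(t)/t$ is integrable, so this limit is $0$.

For $a=b$ and $f=g=0$, this is the statement $F\to0$ of \cite{HZ13}. For $a=0$, it is \eqref{ener}, because $v_t=-\partial_tu$ and
\[
L_0(t)=\frac t2\int_{B_t}\Big(|\nabla v|^2-(y\cdot\nabla v)^2+(v_t+y\cdot\nabla v)^2-2G(v)\Big)\dd x .
\]
The proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{AS} S. Alexakis and A. Shao, \emph{On the profile of energy concentration at blow-up points for sub-conformal focusing nonlinear waves}, arXiv:1412.6844.

\bibitem{Al} S. Alinhac, \emph{Blowup for nonlinear hyperbolic equations}, Birkh\"auser, Boston, 1995.

\bibitem{AM} C. Antonini and F. Merle, \emph{Optimal bounds on positive blow-up solutions for a semilinear wave equation}, Int. Math. Res. Not. (2001), 1141--1167.

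\bibitem{HZ12a} M.A. Hamza and H. Zaag, \emph{A Lyapunov functional and blow-up results for a class of perturbed semilinear wave equations}, Nonlinearity 25 (2012); arXiv:1002.2328.

\bibitem{HZ12b} M.A. Hamza and H. Zaag, \emph{A Lyapunov functional and blow-up results for a class of perturbations for semilinear wave equations in the critical case}, J. Hyperbolic Differ. Equ. 9 (2012); arXiv:1005.3771.

\bibitem{HZ13} M.A. Hamza and H. Zaag, \emph{Blow-up results for semilinear wave equations in the super-conformal case}, Discrete Contin. Dyn. Syst. Ser. B 18 (2013); arXiv:1301.0473.

\bibitem{HZ24} M.A. Hamza and H. Zaag, \emph{A better bound on blow-up rate for the superconformal semilinear wave equation}, arXiv:2405.18611.

\bibitem{Ka} F. Kaabi, \emph{Blow-up bounds under profile approximation for superconformal wave equations}, arXiv:2610.26513.

\bibitem{KSV} R. Killip, B. Stovall and M. Vi\c san, \emph{Blowup behaviour for the nonlinear Klein--Gordon equation}, Math. Ann. 358 (2014); arXiv:1203.4886.

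\bibitem{Le} H.A. Levine, \emph{Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. 192 (1974), 1--21.

\bibitem{MZ03} F. Merle and H. Zaag, \emph{Determination of the blow-up rate for the semilinear wave equation}, Amer. J. Math. 125 (2003), 1147--1164.

\bibitem{MZ05a} F. Merle and H. Zaag, \emph{Determination of the blow-up rate for a critical semilinear wave equation}, Math. Ann. 331 (2005), 395--416.

\bibitem{MZ05b} F. Merle and H. Zaag, \emph{On growth rate near the blowup surface for semilinear wave equations}, Int. Math. Res. Not. (2005), 1127--1155.

\bibitem{MP} E. Mitidieri and S.I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{SS} J. Shatah and M. Struwe, \emph{Geometric wave equations}, Courant Lecture Notes in Mathematics 2, 1998.

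\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
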